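\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lg}{\mathcal L_g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\s}{\mathbf s}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Irreducible representations of the graph algebra\\ at arbitrary roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

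\begin{abstract}
The irreducible representations of the graph algebra $\Lg(\g)$ are classified for every simple Lie algebra $\g$, every genus and every root of 1. No genericity condition is placed on the central character. Their number and dimension are expressed through the Bruhat cell of the boundary holonomy and the stabilizer of the connection in a finite 2-group. The stabilizer matters only at even order, where it gives rise to square roots of the quantum minors of the monodromy matrix.
\end{abstract}

\section{Introduction}

A flat connection on a surface with $g\ge1$ handles and one hole is given by its holonomies $\rho=(a_1,b_1,\dots,a_g,b_g)$. The holonomy around the hole is
\[
x(\rho)=b_ga_g^{-1}b_g^{-1}a_g\cdots b_1a_1^{-1}b_1^{-1}a_1 .
\]
The graph algebra $\Lg=\Lg(\g)$ \cite{AGS,BR} quantizes the Fock--Rosly bracket \cite{FR} on the space of these tuples. Frolov \cite{F} studied it for $\g=sl_2$ and $q$ of odd order $p$. After inverting several matrix elements, he identified the centre with the Poisson graph algebra and showed that all irreducible representations have dimension $p^{3g}$.

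Much is now known about the representations of maximal dimension. At odd order, under mild further conditions, Ganev, Jordan and Safronov \cite{GJS} proved that the Azumaya locus is the set where $x(\rho)$ lies in the big Bruhat cell. Baseilhac, Faitg and Roche \cite{BFR} found the centre and the PI degree for all $\g$, also with punctures, again at odd order. For $sl_n$ the centre and the PI degree are known at even order as well, by Karuo and Wang \cite{KW}. For $sl_2$ at odd order there are finer results of Karuo and Korinman \cite{KK}.

Here we classify all irreducible representations of $\Lg(\g)$, with no restriction on $\g$, on the root of 1 or on the central character. Two definitions are needed to state the result.

Let $P\supset Q$ be the weight and root lattices of $\g$, with $(\alpha,\alpha)=2$ for short roots. Fix a positive integer $d$ with $d(P,P)\subset\Z$ and an arbitrary root of unity $\zeta$. Put
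\[
q=\zeta^d,\qquad \br\lambda\mu=\zeta^{d(\lambda,\mu)},\qquad q_\beta=q^{(\beta,\beta)/2},\qquad p_\beta=\mbox{order of }q_\beta^2 .
\]
We call $q$ {\it even} if $q_\beta$ has even order for every root $\beta$.

\st{Definition 1.} Let $P_0$ be the radical of $\br{\ }{\ }$ and let $P_1=\{\lambda\in P:2\lambda\in P_0\}$. Put
\[
\Lambda=P/P_0,\qquad \Lambda_1=P_1/P_0,\qquad \delta=|P/P_1|\prod_{\beta>0}p_\beta^2 .
\]
Let $G$ be the complex semisimple group with character lattice $P_1$, roots $p_\beta\beta$ and coroots $\beta^\vee/p_\beta$. Denote its maximal torus by $\mathsf T$ and its Borel subgroups by $\mathsf B_\pm$. Each $\mu\in\Lambda$ defines an element $t_\mu=\br\mu\cdot\in\mathsf T$ with $t_\mu^2=1$.

\st{Definition 2.} For $\rho\in G^{2g}$ let $w$ be the Weyl group element with $x(\rho)\in\mathsf B_+w^{-1}\mathsf B_-$. Put
\[
p_w=\prod_{\beta>0,\ w^{-1}\beta<0}p_\beta,\qquad
\Lambda_\rho=\{\mu\in\Lambda:t_\mu\rho\, t_\mu^{-1}=\rho\},\qquad \Xi_\rho=\Lambda_\rho^\perp\subset\Lambda_1 .
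\]
For $\mu\in\Lambda_\rho$ define $h_w(\mu)\in\Lambda/\Xi_\rho$ as follows. If $q$ is even, lift $\mu$ to $P$ and put $h_w(\mu)=\frac12(\mu-w\mu)$; Section 5 shows that this makes sense. Otherwise $h_w(\mu)$ is half of the odd-order component of $\mu-w\mu$, taken in the odd part of $\Lambda$. Finally,
\[
C_\rho=\{\mu\in\Lambda_\rho:\ \mu\equiv h_w(\mu) \bmod\Xi_\rho\}.
\]

\st{Theorem.} {\it Every irreducible representation of $\Lg$ lies over a point $\rho\in G^{2g}$, in the sense of Section 3, and $\rho$ is unique up to conjugation by the $t_\mu$. Over $\rho$ there are exactly $|C_\rho|$ irreducible representations. The automorphisms of $\Lg$ defined by its $\Lambda$-grading permute them transitively, and their dimension is}
\begin{equation}\label{dim}
\delta^{\,g}\left(\frac{|\Xi_\rho|}{p_w\,|C_\rho|}\right)^{1/2}.
\end{equation}

The use of extremal quantum minors as normal elements goes back to the theory of quantized function algebras \cite{Jo,DP2,BG}. When $\zeta$ has odd order these minors separate the irreducible representations. In general one also needs square roots of them. These exist only over connections with a symmetry, and their construction is the main step of the proof.

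Section 2 collects facts about the quantum group. Section 3 introduces the graph algebra and its finite-dimensional fibres. In Section 4 a fibre is split into a Schubert cell algebra and a semisimple algebra. The square roots are constructed in Section 5, and the Theorem is proved in Section 6. The Appendix treats modules with half-integral weights.

\section{The quantum group at a root of 1}

We use the conventions of \cite{J}. Thus $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$, and $T_i$ are the braid operators. Let $U$ be the divided power form \cite{L} at $q$. A {\it module} is a finite-dimensional weight module over $U$ with weights in $P$, and elements of $U$ are regarded as operators on modules. We write $|v|$ for the weight of $v$ and put $K_\lambda v=\br\lambda{|v|}v$. The projector onto a weight $\nu$ in $P$ or in $\Lambda$ is $1_\nu$. The word {\it graded} refers to $\Lambda$.

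A reduced word for the longest Weyl element gives roots $\beta_1,\dots,\beta_N$ and monomials $E^{(m)}=E_{\beta_N}^{(m_N)}\cdots E_{\beta_1}^{(m_1)}$, and likewise $F^{(m)}$. The operators $F^{(m)}E^{(m')}1_\nu$ are linearly independent. Call $m$ {\it small} if $m_j<p_{\beta_j}$ for all $j$. Let $\cU$ be the specialization at $q$ of the integral form of \cite[\S12]{DP1}. It has a PBW basis in the $K_\lambda$ and the elements $\bar E_\beta=(q_\beta-q_\beta^{-1})E_\beta$, $\bar F_\beta=(q_\beta-q_\beta^{-1})F_\beta$.

The quasi-$R$-matrix is an ordered product of rank one factors \cite[8.30]{J}:
\[
\Theta=\sum_m\epsilon_m\,\bar F^m\otimes E^{(m)}=\sum_m\theta_m\,F^{(m)}\otimes E^{(m)} .
\]
Here $\epsilon_m\in\pm q^\Z$, and $\theta_m\neq0$ exactly when $m$ is small. Let $f$ multiply $v\otimes v'$ by $\br{|v|}{|v'|}^{-1}$. Put $R_+=\Theta f$ and $R_-=(R_+^{21})^{-1}$. For $R=R_\pm$ one has
\begin{equation}\label{R}
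R\,\Delta^{op}=\Delta\, R,\qquad (1\otimes\Delta)R=R^{12}R^{13},\qquad(\Delta\otimes1)R=R^{23}R^{13}.
\end{equation}
The ribbon element satisfies $\Delta\vartheta=R_-R_+^{-1}(\vartheta\otimes\vartheta)$. On a tensor product $T_i$ acts as $(T_i\otimes T_i)\Theta_i^{-1}$, where $\Theta_i$ is the factor belonging to $\alpha_i$ \cite[5.3.4]{L}.

Let $u^\pm$ be spanned by the small monomials, and $u^0$ by the $K_\lambda$. The two legs of $R_+$ span $u^-u^0$ and $u^+u^0$. Hence $u=u^-u^0u^+$ is a finite-dimensional Hopf algebra, a quotient of the double of $u^-u^0$ \cite{R}.

Suppose that the word begins with a reduced word for $w$, of length $l$. We call the indices $j\le l$ the {\it head} and the others the {\it tail}. The head monomials span subalgebras $U^\pm_w$, $\cU_w^\pm$, $u_w^\pm$, and the tail monomials span subalgebras $U^\pm_{\rm tail}$. Duality of the PBW bases gives, in each of these forms,
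\begin{equation}\label{coid}
\Delta U^+_w\subset U^+_wU^0\otimes U^+,\quad
\Delta U^+_{\rm tail}\subset U^{\ge0}\otimes U^+_{\rm tail},\quad
\Delta U^-_{\rm tail}\subset U^-_{\rm tail}\otimes U^{\le0}.
\end{equation}

For dominant $\lambda$ let $\nabla_\lambda$ be the dual of the Weyl module. Its lowest weight is $-\lambda$; let $\eta$ be the functional on that weight space. There are module maps $\nabla_\lambda\otimes\nabla_{\lambda'}\to\nabla_{\lambda+\lambda'}$, written $v\otimes v'\mapsto vv'$, with $\eta(vv')=\eta(v)\eta(v')$. The functionals $\eta_w=\eta T_w^{-1}$ are multiplicative too.

Put $Y^{(m)}=E^{(m_{\rm head})}F^{(m_{\rm tail})}$. Up to invertible Cartan factors these are the images under $T_w$ of a PBW basis of $U^-$, the one for the cyclically shifted word. Therefore the functionals $\eta_wY^{(m)}$ span $\nabla_\lambda^*$, and any given finite set of them is part of a basis once $\lambda$ is large. Let $v_m$ be the dual vectors. Thus $v_0$ is the extremal vector of weight $-w\lambda$. If $Y^{(m)}$ has weight $-w\gamma$, call the height of $\gamma$ the {\it depth} of $m$. Comparing weights gives
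\begin{equation}\label{tri}
Y^{(m')}v_m=\delta_{mm'}v_0\qquad\mbox{whenever }\ {\rm depth}(m')\ge{\rm depth}(m).
\end{equation}

Call a module {\it transparent} if its weights lie in $P_1$. The form $\br{\ }{\ }$ takes the values $\pm1$ on $\Lambda_1$. Fix a bicharacter $\kappa:\Lambda_1\times\Lambda_1\to\pm1$ such that
\[
\kappa(\xi,\xi')\kappa(\xi',\xi)=\br\xi{\xi'}\qquad\mbox{whenever }\br\xi\xi=1 .
\]
The condition $\br\xi\xi=1$ holds on the subgroup $\Xi_{\max}$ generated by the $p_\beta\beta$. The next lemma is a form of the quantum Frobenius functor; the twist by $\kappa$ follows Negron \cite{N}.

\st{Lemma 1.} {\it Transparent modules are equivalent to $G$-modules, by a functor which preserves weight spaces and whose tensor structure is $v\otimes v'\mapsto\kappa(|v|,|v'|)\,v\otimes v'$. On transparent modules $E_\beta^{(n)}$ and $F_\beta^{(n)}$ vanish unless $p_\beta\mid n$. For $n=p_\beta$ they are root vectors of $G$, up to signs depending on the weight.}

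\pf The vanishing holds because $n\beta\in P_1$ only if $p_\beta\mid n$. So on transparent modules $T_i$ is group-like, and $E_\beta^{(p_\beta)}$, $F_\beta^{(p_\beta)}$ are skew-primitive with respect to $K_{p_\beta\beta}$. Put
\[
e_\beta v=\kappa(p_\beta\beta,|v|)E_\beta^{(p_\beta)}v,\qquad f_\beta v=\kappa(|v|,p_\beta\beta)F_\beta^{(p_\beta)}v .
\]
After conjugation by $\kappa$ these operators obey the Leibniz rule. The commutation formula for divided powers gives $[e_i,f_j]=\pm\delta_{ij}\alpha_i^\vee/p_{\alpha_i}$ with a constant sign, and in finite dimension the Serre relations follow. This defines a fully faithful tensor functor to $G$-modules. It is essentially surjective by Lusztig's Frobenius functor, which exists at every root of 1 (\cite[Ch.~35]{L}, \cite{N}). Finally $e_\beta$ and $f_\beta$ are nonzero derivations of the forgetful functor of weights $\pm p_\beta\beta$, so they are root vectors.\qed

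Let ${\rm top}$ be the largest small exponent, and put
\[
\Omega=R_-^{-1}R_+,\qquad \s=\sum_{\xi\in\Lambda_1}1_\xi\,E^{(\rm top)}F^{(\rm top)} .
\]
By the {\it entries} of $Y\in u\otimes u$ we mean the elements $(\varphi\otimes1)Y$ with $\varphi\in u^*$. Every such $\varphi$ is a matrix coefficient of a module.

\st{Lemma 2.} {\it 1) The element $\s$ is central in $u$, and $\s(v\otimes v')=\s v\otimes v'$ if $v'$ lies in a transparent module.

2) It belongs to the algebra generated by the entries of $\Omega$.

3) For any module $V$, the space $\s V$ lies in a transparent submodule.

4) The unit is an entry of $\Delta\s$.}

\pf The weight $\gamma=\sum_{\beta>0}(p_\beta-1)\beta$ of $E^{(\rm top)}$ lies in $2P$, since $\gamma(\alpha_i^\vee)=2(p_{\alpha_i}-1)$.

1) In a Drinfeld double, a left integral of one half times a right integral of the other is a two-sided integral \cite{R}. So $1_0E^{(\rm top)}F^{(\rm top)}$ is a two-sided integral of $u$. A transparent vector of weight $\xi$ defines a character $\chi_\xi$ of $u$. The automorphisms $(1\otimes\chi_\xi)\Delta$ permute the summands of $\s$ transitively, because $\br\xi\gamma=1$. This proves 1), and shows that $u$ acts on the summand with index $\xi$ by $\chi_\xi$.

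2) Take $w=1$ and $\lambda$ large, and let $m$ be small, with $E^{(m)}$ of weight $\beta$. The entry of $\Omega$ between $\eta$ and $v_m$ is a nonzero multiple of $E^{(m)}K_{2\lambda-\beta}$. Applying $\Omega$ to the generator of the Weyl module of lowest weight $-\lambda$ gives the entries $F^{(m)}K_{2\lambda}$. So the algebra contains all $K_{2\lambda}$, their average $\sum_\xi 1_\xi$, and both top monomials.

3) Consider the vectors $v\in V$ with $\Omega(v'\otimes v)=v'\otimes v$ for all $v'$ in all modules. They form a submodule, because $\Omega$ commutes with $\Delta^{op}U$. It is fixed by the $K_{2\lambda}$, so it is transparent. By the proof of 1) it contains $\s V$.

4) The coefficient of $1_\nu E^{(\rm top)}F^{(\rm top)}$ in the first leg of $\Delta\s$ is $\sum_\xi1_{\xi-\nu}K_{-\gamma}$. This is a nonzero multiple of the projector onto the coset $\Lambda_1-\nu$, and these projectors sum to 1.\qed

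\section{The graph algebra and its fibres}

We build the graph algebra from its edges, in the manner of \cite{MW}. Let $\cO$ be the space of matrix coefficients of modules, and $X_V\in\End V\otimes\cO$ the tautological matrix. The algebra $U$ acts on $\cO$ at two {\it legs}, by $h_sX=S(h)X$ and $h_tX=Xh$. Both actions respect the product
\[
X_V^1X_W^2=R_+^{-1}X_{V\otimes W}.
\]
For a leg $h$ put $\ell_h^\pm(a)=R_\pm^{(h)}(1\otimes a)\in\End V\otimes\cO$, where the second leg of $R_\pm^{(h)}$ acts at $h$. These are algebra homomorphisms.

A natural family of matrices $X_V$ with $X_\C=1$ is called a {\it holonomy from $\ell$ to $\ell'$} if $v\mapsto X_V(v\otimes1)$ is equivariant and
\begin{equation}\label{hol}
X_V\,\ell(a)=\ell'(a)\,X_V,\qquad X_{V\otimes W}=\ell'_W(X_V^1)\,X_W^2 .
\end{equation}
In other words, it is a monoidal natural map between the bimodules $V\otimes\cO$ with left actions $\ell$ and $\ell'$. Holonomies can be composed, and they are invertible because modules have duals. Naturality gives $X^1X^2R_\pm=R_\mp^{-1}X^2X^1$. So $X$ is a holonomy from $\ell_t^+$ to $\ell_s^-$, and $\vartheta X$ is one from $\ell_t^-$ to $\ell_s^+$.

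\st{Definition 3.} Take $2g$ copies of $\cO$, with matrices $X_e$ named $A_i$ and $B_i$. Number the legs from 1 to $4g$, handle by handle from $i=g$ down to $i=1$, in the order $s(B_i),s(A_i),t(B_i),t(A_i)$. The graph algebra $\Lg$ is the space $\cO^{\otimes2g}$ with the diagonal action of $U$ and the following product. Each leg of the second factor is moved past the later legs of the first by the braiding $a\otimes b\mapsto R_-(b\otimes a)$, and the result is multiplied in $\cO^{\otimes2g}$.

\medskip
For $0\le c\le4g$ put
\[
L_c=R_+^{(1)}\cdots R_+^{(c)}R_-^{(c+1)}\cdots R_-^{(4g)},\qquad\ell_c(a)=L_c(1\otimes a).
\]
Thus $L_{4g}$ and $L_0$ are $R_+$ and $R_-$ for the diagonal action. Put also $N_h=R_+^{(1)}\cdots R_+^{(h-1)}$.

\st{Proposition 1.} {\it Let the edge $e$ have legs $s<t$. In $\Lg$ the matrix $X_e$ is a holonomy from $\ell_t$ to $\ell_{s-1}$, and $(\vartheta X_e)^{-1}$ is a holonomy from $\ell_s$ to $\ell_{t-1}$. Hence the monodromy
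\[
M=\vartheta^{-2g}B_gA_g^{-1}B_g^{-1}A_g\cdots B_1A_1^{-1}B_1^{-1}A_1
\]
is a holonomy from $\ell_{4g}$ to $\ell_0$, and its successive factors pass through every $\ell_c$. If ${\rm m}$ and ${\rm m}_0$ denote left multiplication in $\Lg$ and in $\cO^{\otimes 2g}$, then ${\rm m}(X_e)=N_s\,{\rm m}_0(X_e)N_t^{-1}$.}

\pf The shuffle in Definition 3 makes restriction to the diagonal a monoidal functor. It therefore carries bimodules to bimodules, and monoidal maps to monoidal maps. Consider $V\otimes\cO^{\otimes2g}$ with $V$ placed at the leg $h$. It is identified with $V\otimes\Lg$ by braiding $V$ to the far left, that is, by $N_h$. In the resulting left action $V$ passes the legs after $h$ with $R_-$ and the legs before $h$ with $R_+$. So $\ell_h^+$ becomes $\ell_h$, and $\ell_h^-$ becomes $\ell_{h-1}$.\qed

\noindent{\bf Remark 1.} With ${\sf R}_\pm=R_\pm^{-1}$, the relations (\ref{hol}) become the usual ones, for example
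\[
A_i^1{\sf R}_+A_i^2{\sf R}_+^{-1}={\sf R}_-A_i^2{\sf R}_-^{-1}A_i^1,\qquad
A_i^1{\sf R}_+B_i^2{\sf R}_+^{-1}={\sf R}_+B_i^2{\sf R}_-^{-1}A_i^1 .
\]
For $sl_2$, with the lowest weight vector listed first, the algebra of \cite{F} is obtained by inverting $(A_i)_{11}$, $(B_i)_{11}$ and $M_{11}$.

\medskip
Let $\cZ\subset\Lg$ be generated by the matrix elements of the $X_e$ in transparent modules. Let $z_\xi$, $\xi\in\Lambda_1$, be the basis of the twisted group algebra with $z_\xi z_{\xi'}=\kappa(\xi,\xi')z_{\xi+\xi'}$. Conjugation by the $t_\mu$ grades $\C[G^{2g}]$ by $\Xi_{\max}$.

\st{Proposition 2.} {\it Homogeneous $z\in\cZ$ and $a\in\Lg$ satisfy $za=\br{|z|}{|a|}az$. There is an isomorphism
\[
\cZ\cong\bigoplus_\xi\C[G^{2g}]_\xi\,z_\xi,\qquad (X_e)_{ij}\mapsto(\rho_e)_{ij}\,z_{\lambda_i}^{-1}z_{\lambda_j},
\]
where $\lambda_i$ are the weights of the basis vectors. It sends $M_{ij}$ to $x(\rho)_{ij}z_{\lambda_i}^{-1}z_{\lambda_j}$.}

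\pf On a transparent module every $\ell_c(a)$ is the diagonal matrix with entries $\br{\lambda_i}{|a|}a$. So the first relation in (\ref{hol}) is the commutation rule. The second reads
\[
X_{ik,jl}=\br{\lambda_k}{\lambda_j-\lambda_i}X_{ij}X_{kl}.
\]
The image of its right side is $\rho_{ij}\rho_{kl}(z_{\lambda_i}z_{\lambda_k})^{-1}z_{\lambda_j}z_{\lambda_l}$. By Lemma 1 this is also the image of the left side. So the map is a homomorphism, and it is bijective because both algebras are tensor products of the same spaces of matrix coefficients. The last statement holds since $\vartheta=\pm1$ on each simple transparent module.\qed

The degree zero part of $\cZ$ is central, and its characters are the orbits of the group $\{t_\mu\}$ on $G^{2g}$. A representation {\it lies over} $\rho$ if this part acts by evaluation at $\rho$.

The group $\Xi_\rho$ consists of the degrees of the homogeneous functions that do not vanish at $\rho$. To let $\rho$ vary we allow any group $\Xi$ with $\Xi_\rho\subset\Xi\subset\Xi_{\max}$. Put $\E=\bigoplus_{\xi\in\Xi}\C z_\xi$. Evaluation at $\rho$ maps $\cZ$ to $\E$, and the {\it fibre} is
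\[
\cA=\cA(\rho,\Xi)=\Lg\otimes_\cZ\E .
\]
It is a quotient of the algebra $\Lg\otimes\E$ in which $\E$ is treated as one more, final, leg. On that leg $u$ acts by the characters $\chi_\xi$ and $R_+=R_-$. Proposition 1 remains valid for $\Lg\otimes\E$, and $u$ acts on $\cA$.

\st{Proposition 3.} {\it 1) A graded $u^+$-stable ideal $I$ of $\Lg\otimes\E$ is generated by its intersection with $\cZ\otimes\E$. The same holds for $\Lg$ and $\cZ$. In particular, the only graded $u^+$-stable ideals of $\cA$ are $0$ and $\cA$.

2) The algebra $\Lg$ is a finitely generated projective $\cZ$-module, and $\dim\cA=\delta^{2g}|\Xi|$.}

\pf We construct dual bases from the integral, as in Hopf--Galois theory \cite{KT}. By assumption $L_{4g}$ preserves $V\otimes I$. By Proposition 1 and (\ref{hol}), so does every $L_c$.

Fix an edge $e$ with legs $s<t$, and give $V$ the index 0. Write $>$ and $<$ for the diagonal actions on the legs after and before $t$. Since $\Omega$ commutes with $\Delta^{op}u$, (\ref{R}) gives
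\[
L_{t-1}^{-1}L_t=(R_-^{0>})^{-1}\,\Omega^{0t}R_-^{0>}=R_-^{t>}\,\Omega^{0t}(R_-^{t>})^{-1}.
\]
The last conjugation does not involve $V$, and it fixes $\s_t$ because $\s$ is central. By Lemma 2.2, $\s_t$ preserves $I$. Similarly $\Delta\s$ commutes with $\Delta u$, so
\[
{\rm m}(X_e)^{-1}\,\s_t\,{\rm m}(X_e)=R_+^{0<}(\Delta\s)^{0t}(R_+^{0<})^{-1}=(R_+^{t<})^{-1}(\Delta\s)^{0t}R_+^{t<}.
\]
By Lemma 2.4 there are $x_k,y_k$ in the subalgebra of the edge $e$ such that
\[
a=\sum_kx_k\,\s_t(y_ka)\qquad\mbox{for all }a .
\]
By Lemma 2 the operator $\s_t$ is right $\cZ$-linear and makes the factor $e$ transparent. Apply this identity to the edges in turn. We get $a=\sum x_k'\,\varphi_k(a)$, where the finitely many maps $\varphi_k$ are right $\cZ$-linear, preserve $I$ and take values in $\cZ\otimes\E$. This proves 1). Taking $\E=\C$ gives projectivity.

The rank of $\cA$ over $\E$ does not change when $\Xi$ grows. For $\Xi=\Xi_{\max}$ it is constant on the connected variety $G^{2g}$. To find it, restrict each factor $\cO$ to the operators $F^{(m)}E^{(m')}1_\lambda$ with $m,m'$ small and $\lambda\in P$. These are independent, so the image consists of all finitely supported functionals. The transparent coefficients give invertible elements which shift $\lambda$ by $P_1$. Hence, if $I$ is the kernel of the restriction, $\Lg/I$ is free of rank $\delta^{2g}$ over the image of $\cZ$. By 1), $I$ is generated by $I\cap\cZ$. So the rank is $\delta^{2g}$ at any zero $\rho$ of $I\cap\cZ$.\qed

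\section{The splitting of a fibre}

Fix $w$. Let ${\sf N}_{\rm head}\subset G$ be generated by the positive root subgroups of the head, and ${\sf N}_{\rm tail}$ by the negative root subgroups of the tail. The {\it chart} $w$ is the open set of elements
\begin{equation}\label{chart}
x=b\,\dot w^{-1}n\,n',\qquad b\in{\sf B}_+,\quad n\in{\sf N}_{\rm head},\quad n'\in{\sf N}_{\rm tail}.
\end{equation}
This factorization is unique. The {\it cell} $w$, that is ${\sf B}_+w^{-1}{\sf B}_-$, is given in the chart by $n=1$. We say that $\rho$ lies in a chart or a cell if $x(\rho)$ does. In this section $\rho$ lies in the chart $w$, and we prove a quantum analogue of the product decomposition (\ref{chart}), which is due to Kazhdan and Lusztig \cite[Lemma A4]{KL}.

For $v\in\nabla_\lambda$ put $\phi(v)=(\eta\otimes1)M(v\otimes1)\in\cA$. It has degree $|v|+\lambda$. Since $\eta\,\ell_0(a)=\br\lambda{|a|}^{-1}a\,\eta$, Proposition 1 gives
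\begin{align}
y\,\phi(v)&=\br{|y|}\lambda\,\phi(yv)\qquad(y\in u^+),\label{p1}\\
a\,\phi(v)&=\br{\lambda-|v|}{|a|}\sum_m\theta_m\,\phi(F^{(m)}v)\,(E^{(m)}a),\label{p2}\\
\phi(v)\phi(v')&=\br{\lambda'}{|v|+\lambda}\,\phi(vv')\qquad(v'\in\nabla_{\lambda'}).\label{p3}
\end{align}
The {\it minor} $c_\lambda=\phi(v_0)$ has degree $(1-w)\lambda$. If $\lambda\in P_1$, the simple transparent module of lowest weight $-\lambda$ embeds in $\nabla_\lambda$ and contains $v_0$. Then $c_\lambda$ is a unit by Proposition 2, because $\eta(xv_0)\neq0$ on the chart. By (\ref{p3}) every $c_\lambda$ is a unit.

Let $\cS=\cS_w$ be the space of $u_w^+$-invariants in $\cA$. By (\ref{coid}),
\begin{equation}\label{lin}
y(sa)=\br{|y|}{|s|}\,s\,(ya)\qquad(y\in u_w^+,\ s\in\cS).
\end{equation}
So $\cS$ is a graded subalgebra. It contains $\E$ and the $c_\lambda$.

\st{Proposition 4.} {\it There is a graded homomorphism $j:\cU_w^-\to\cA$ with the following properties.

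1) For homogeneous $s\in\cS$ and $y\in\cU^-_w$,
\[
s\,c_\lambda=\br{(1+w)\lambda}{|s|}\,c_\lambda s,\qquad s\,j(y)=\br{|y|}{|s|}^{-1}j(y)\,s .
\]

2) The elements $j(\bar F^m)$, with $m$ small and supported in the head, form a basis of $\cA$ over $\cS$. In particular $\dim\cS=\delta^{2g}|\Xi|/p_w$.

3) For a head root $\beta$ the element $j(\bar F_\beta^{p_\beta})$ lies in $\E$. It vanishes if $n=1$ in (\ref{chart}), or if $n$ lies in the root subgroup of a root $\alpha\neq\beta$.

4) The only graded ideals of $\cS$ are $0$ and $\cS$.}

\pf 1) Let $\nabla'_\lambda\subset\nabla_\lambda$ be the space of $U^-_{\rm tail}$-invariants. It is spanned by the $v_m$ with $m$ in the head, in each given weight and for large $\lambda$. By (\ref{coid}), $\nabla'_\lambda\nabla'_{\lambda'}\subset\nabla'_{\lambda+\lambda'}$. Let $v\in\nabla'_\lambda$ and $s\in\cS$. In (\ref{p2}) a term with nonzero head kills $s$, and a term supported in the tail with $m\ne0$ kills $v$. Thus
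\begin{equation}\label{qc}
s\,\phi(v)=\br{\lambda-|v|}{|s|}\,\phi(v)\,s .
\end{equation}
For $v\in\nabla'_\lambda$ of weight $-w\lambda-\beta$ put
\[
\psi(v)=q^{(\beta,\beta)/2}\sum_m\epsilon_m\,\eta_w(E^{(m)}v)\,\bar F^m,\qquad
\psi'(v)=\br\lambda\beta^{-1}\phi(v)\,c_\lambda^{-1}.
\]
Since $\eta_w$ kills the image of each $E^{(n)}_{\beta_j}$ with $j$ in the tail and $n>0$, only head exponents contribute to $\psi$. So $\psi$ maps $\nabla'_\lambda$ injectively to $\cU_w^-$, and $\psi(v_m)$ is a nonzero multiple of $\bar F^m$.

The map $v\mapsto(1\otimes\eta_w)R_+(1\otimes v)$ is multiplicative by (\ref{R}). Hence
\[
\psi(vv')=\br{w\lambda}{\beta'}^{-1}\psi(v)\psi(v').
\]
By (\ref{p3}) and (\ref{qc}), $\psi'$ obeys the same rule. Taking $v'=v_0$ shows that $j=\psi'\psi^{-1}$ does not depend on $\lambda$. So $j$ is a homomorphism defined on all of $\cU_w^-$, and 1) follows from (\ref{qc}).

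2) Suppose that $\sum s_m\phi(v_m)=0$, with $m$ small and in the head and with homogeneous $s_m\in\cS$ not all zero. Choose $m$ of maximal depth with $s_m\ne0$, and apply $E^{(m)}$. By (\ref{lin}), (\ref{p1}) and (\ref{tri}) we get $s_mc_\lambda=0$, a contradiction. So the $p_w$ elements $j(\bar F^m)$ are independent over $\cS$. On the other hand $u_w^+$ is a local algebra of dimension $p_w$, and $\cS$ is the socle of $\cA$ as a module over it. Therefore $\dim\cA\le p_w\dim\cS$.

3) Take a large $\lambda\in P_1$ and let $V\subset\nabla_\lambda$ be the simple transparent submodule. The functional $\eta_wY^{(m)}$ vanishes on $V$ unless $p_{\beta_j}\mid m_j$ for all $j$. In a given weight the number of such $m$ is the dimension of the weight space of $V$. So the corresponding $v_m$ lie in $V$. In particular $j(\bar F_\beta^{p_\beta})$ is a multiple of $\phi(v)c_\lambda^{-1}$ for some $v\in V\cap\nabla'_\lambda$ of weight $-w\lambda-p_\beta\beta$. By Proposition 2 this is $\eta(xv)$ times a unit of $\E$. By Lemma 1 the group ${\sf N}_{\rm tail}$ fixes $v$, so $\eta(xv)$ is a multiple of $\eta_w(nv)$. This vanishes in the stated cases.

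4) Let $J$ be a graded ideal of $\cS$. By 1) and 2), $I=J\cA=\cA J$ is an ideal of $\cA$, and $I\cap\cS=J$. Apply (\ref{p2}) to $a\in J$ and $v=v_m$, with $m$ small and in the tail. By (\ref{tri}), the right side is a nonzero multiple of $c_\lambda E^{(m)}a$, plus left multiples of elements $E^{(m')}a$ with $m'$ in the tail and of smaller depth. By induction $E^{(m)}a\in I$. The monomials with nonzero head kill $a$, so $u^+J\subset I$ and $u^+I\subset I$. Proposition 3 completes the proof.\qed

If $\rho$ lies in the cell $w$, then $j$ factors through $u_w^-$ by 3). The augmentation ideal of $u_w^-$ generates a nilpotent ideal of $\cA$, and $\cS_w$ is semisimple by 4). So in this case
\begin{equation}\label{rad}
\cA=\cS_w\otimes u_w^-,\qquad \cA/{\rm rad}\,\cA\cong\cS_w ,
\end{equation}
where the tensor product is twisted by the rule in 1).

\section{Square roots of the minors}

We keep $\rho$ in the chart $w$. By Proposition 4.4 and the graded Wedderburn theorem \cite[Ch.~2]{EK},
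\[
\cS=\End W\otimes\cD ,
\]
where $W$ is a graded vector space and $\cD$ is a twisted group algebra of a subgroup $\Sigma\subset\Lambda$. We say that a nonzero $y\in\cS$ has {\it type} $(\nu,\mu)$ if
\[
|y|=\nu\qquad\mbox{and}\qquad sy=\br{\mu-\nu}{|s|}\,ys\quad\mbox{for all homogeneous }s\in\cS .
\]
Let $\Gamma_w(\rho)\subset\Lambda\times\Lambda$ be the set of types that occur.

\st{Lemma 3.} {\it An element of a given type is invertible and unique up to a scalar. The set $\Gamma_w(\rho)$ is a group of order $|\Lambda|$, and its first projection is $\Sigma$. It contains $\Xi\times0$ and the pairs $((1-w)\lambda,2\lambda)$. Each of its elements satisfies}
\begin{equation}\label{iso}
\mu\in\Xi^\perp,\qquad 2\nu=(1-w)\mu .
\end{equation}

\pf Every grading automorphism of $\End W$ is conjugation by a diagonal operator. So an element of type $(\nu,\mu)$ is the tensor product of this operator with an element of the line $\cD_\nu$. The only conditions are that $\nu\in\Sigma$ and that $\mu-\nu$ induce a prescribed character of $\Sigma$. This gives $|\Sigma|\,|\Sigma^\perp|=|\Lambda|$ types. The listed types are those of $z_\xi$ and $c_\lambda$. Computing the commutation factor of two elements in both ways gives $\br{\mu-\nu}{\nu'}\br{\mu'-\nu'}\nu=1$. For $z_\xi$ and $c_\lambda$ this is (\ref{iso}).\qed

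\st{Lemma 4.} {\it For fixed $\Xi$, the group $\Gamma_w(\rho)$ is locally constant on the set of $\rho$ in the chart $w$ with $\Xi_\rho\subset\Xi$.}

\pf By Proposition 3 the fibres form a vector bundle of algebras over this set. By Proposition 4.2 the algebras $\cS$ form a subbundle. The existence of an element of a given type is then a closed condition, and the number of types is constant.\qed

Let $H=\{t_\mu:\mu\in\Xi^\perp\}$, and let $Z$ be its centralizer in $G$. The condition $\Xi_\rho\subset\Xi$ means that $\rho\in Z^{2g}$. The identity component $Z^\circ$ is reductive, and its roots are the $p_\beta\beta$ with $\beta$ in
\[
\Phi'=\{\beta:\ p_\beta\beta\in\Xi\}.
\]
Let $x\in Z$ lie in the chart $w$. By the uniqueness of (\ref{chart}), $w$ fixes $H$ pointwise and $b,n,n'$ lie in $Z^\circ$.

Suppose that $q$ is even. Then $P_0\subset2P$, because $\br\lambda{\alpha}=q_\alpha^{\lambda(\alpha^\vee)}$. So $P_0=2P_1$, and $\mu\mapsto t_\mu$ embeds $P/2P$ in $\mathsf T$. For $\mu\in P$ representing an element of $\Xi^\perp$ it follows that
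\begin{equation}\label{half}
(1-w)\mu\in2P\quad\mbox{if $w$ fixes $H$},\qquad\qquad \mu(\alpha^\vee)\in2\Z\quad\mbox{if }\alpha\in\Phi' .
\end{equation}
Also $(1-w)\Lambda_1$ is orthogonal to $\Xi^\perp$, so it lies in $\Xi$. Hence Definition 2 gives a well-defined homomorphism $h_w:\Xi^\perp\to\Lambda/\Xi$.

\st{Proposition 5.} {\it For every root of 1 and every $\rho$ in the cell $w$,}
\begin{equation}\label{types}
\Gamma_w(\rho)=\{(\nu,\mu):\ \mu\in\Xi^\perp,\ \ \nu\equiv h_w(\mu)\bmod\Xi\}.
\end{equation}

Both sides have order $|\Lambda|$, so one inclusion suffices. We first prove two lemmas for even $q$. One constructs the square roots at special points, and the other passes from one chart to another.

\st{Lemma 5.} {\it Let $q$ be even. Every component of $Z^{2g}$ contains a point, in some cell $w$, at which (\ref{types}) holds.}

\pf The component contains a set $\prod_e\dot w_e\mathsf T$, where the Weyl group elements $w_e$ fix $H$. On this set $x(\rho)\in\dot w^{-1}\mathsf T$, with $w^{-1}$ the product of commutators of the $w_e$.

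We use the braided category $\tC$ of $\cU$-modules with weights in $\frac12P$, and its braided autoequivalences $\widetilde T_i$; see the Appendix. Form the edge algebra of $\tC$ as in Section 3. For the edge $e$, apply $\widetilde T_{w_e}$ to its leg $s$. Combine these algebras as in Definition 3, and call the result $\tL$. Braided equivalences preserve the conditions (\ref{hol}). So Proposition 1 holds in $\tL$, with the matrix $\widetilde X_e$ mapping $V$ to $\widetilde T_{w_e}V\otimes\tL$. The monodromy maps $V$ to $V'\otimes\tL$, where $V\mapsto V'$ is a braided autoequivalence acting on weights by $w^{-1}$.

The assignment $X_e\mapsto T_{w_e}\widetilde X_e$ is an equivariant homomorphism $\Lg\to\tL$, by Lemma 7.3. The algebra $\tL$ has a grading by $(\frac12P/P)^{2g}$, which records the weights at each edge. As in the proof of Proposition 3.2, the image of $\Lg$ is the whole part of degree zero for this grading. By Proposition 3.1 the kernel $I$ is generated by $I\cap\cZ$. Let $\rho$ be a zero of $I\cap\cZ$. Then $\rho_e$ permutes the weight spaces of all $G$-modules by $w_e$, so $\rho_e\in\dot w_e\mathsf T$. The map $\Lg\to\cA(\rho,\Xi)$ factors through $\Lg/I\subset\tL$.

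Let $\mu\in P$ represent an element of $\Xi^\perp$, and put $\lambda=\mu/2$. Choose $V$ such that $V'$ has lowest weight $-\lambda$, of multiplicity one. Define $\phi:V\to\tL$ as in Section 4, and put $c_\lambda=\phi(v_0)$, where $v_0\in V$ has weight $-w\lambda$. Formulas (\ref{p1}) and (\ref{p2}) hold as before. By (\ref{half}), all modules met along the boundary have weights in $\lambda+P$. Each edge is passed twice, so $\phi(V)\subset\Lg/I$.

The element $c_\lambda$ is a unit. Indeed, let $V_-$ be the module chosen for $-\lambda$. By (\ref{hol}), $c_\lambda c_{-\lambda}$ is a nonzero multiple of the matrix element of the monodromy between the zero weight lines of $V\otimes V_-$ and $(V\otimes V_-)'$. The latter module has lowest weight 0, so this line belongs to a trivial composition factor. By naturality the matrix element is a nonzero scalar.

Now pass to $\cA$. Formula (\ref{p2}) holds for $a$ in the image of $\Lg$. It also holds for $a\in\E$, because $\mu\in\Xi^\perp$. It is multiplicative in $a$, so it holds throughout $\cA$. For reasons of weight, $v_0$ is invariant under $u_w^+$ and is killed by the nontrivial monomials $F^{(m)}$ of the tail. Therefore $c_\lambda\in\cS$, and (\ref{qc}) holds for it. Thus $c_\lambda$ has type $(\frac12(1-w)\mu,\mu)$.\qed

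\st{Lemma 6.} {\it Let $q$ be even and let $\alpha\in\Phi'$ be a head root for $w$. Let $\rho\in Z^{2g}$ lie in the chart $w$, with $n\neq1$ in the root subgroup of $\alpha$. Then $\rho$ lies in the cell $w'=s_\alpha w$, and (\ref{types}) holds for $\Gamma_w(\rho)$ if and only if it holds for $\Gamma_{w'}(\rho)$.}

\pf The first claim is the Bruhat decomposition in the subgroup of rank one attached to $\alpha$. So $\cA/{\rm rad}\,\cA\cong\cS_{w'}$ by (\ref{rad}).

In $\cA=\bigoplus\cS_w\,j(\bar F^m)$, assign to each summand the weight of $\bar F^m$ in $Q/\Z\alpha$. By Proposition 4.3 this is an algebra grading. The group $Q/\Z\alpha$ is torsion free, so we obtain an action of a torus on $\cA$, and on $\cA/{\rm rad}\,\cA$, which preserves the $\Lambda$-grading.

Let $y\in\cA/{\rm rad}\,\cA$ have type $(\nu,\mu)$. By Lemma 3 it is an eigenvector of the torus. It is not nilpotent, so it is fixed. Hence it lies in the image of the sum of those summands for which the weight of $\bar F^m$ is in $\Z\alpha$. Each summand is a simple graded $\cS_w$-bimodule, so this sum is semisimple. Therefore $y$ lifts to an element $\sum y_m\,j(\bar F^m)$ of it with the same degree and the same commutation with $\cS_w$. A nonzero $y_m$ has type $(\nu+k\alpha,\mu)$ for some $k\in\Z$. We have shown that
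\[
(\nu,\mu)\in\Gamma_{w'}(\rho)\quad\Longrightarrow\quad(\nu+k\alpha,\mu)\in\Gamma_w(\rho)\ \mbox{ for some }k\in\Z .
\]

Lift $\mu$ to $P$, and compare the two errors
\[
\nu-\tfrac12(1-w')\mu\qquad\mbox{and}\qquad\nu+k\alpha-\tfrac12(1-w)\mu .
\]
By (\ref{half}) they differ by an integer multiple of $\alpha$. By (\ref{iso}) both lie in $\Lambda_1$. So they differ by a multiple of $p_\alpha\alpha$, which belongs to $\Xi$. If (\ref{types}) holds for $w$, this gives the inclusion $\subset$ for $w'$. If it holds for $w'$, this gives the inclusion $\supset$ for $w$.\qed

\noindent{\it Proof of Proposition 5.} First let $q$ be even, and fix a component $\mathcal Y$ of $Z^{2g}$. The map $x$ sends $\mathcal Y$ into one component $Z_1$ of $Z$. Put ${\sf B}'_\pm={\sf B}_\pm\cap Z^\circ$. The nonempty intersections of cells with $Z_1$ are the Bruhat cells ${\sf B}'_+w^{-1}{\sf B}'_-$ of $Z_1$. The codimension $l'(w)$ of such a cell is the number of head roots in $\Phi'$.

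Let $\rho\in\mathcal Y$ lie in the cell $w$, with $l'(w)>0$. Some simple root $\alpha$ of $\Phi'$ is then a head root. For $w'=s_\alpha w$ we have $l'(w')=l'(w)-1$, and $x(\rho)$ lies in the closure of the cell $w'$ of $Z_1$. The map
\[
{\sf B}'_+\times Z^\circ\times{\sf B}'_-\to Z_1,\qquad (b,k,b')\mapsto b\,k\,x(\rho)\,k^{-1}b'
\]
is a submersion at the identity, since the Lie algebras of ${\sf B}'_+\times{\sf B}'_-$ and of the diagonal span that of $Z^\circ\times Z^\circ$. So there is a point $\rho'=k\rho k^{-1}\in\mathcal Y$ which lies both in the cell $w'$ and in the chart $w$.

The intersection of this cell with this chart in $Z_1$ is irreducible, and it is described by a condition on the factor $n$ alone. By dimension the possible $n$ form an irreducible curve. This curve contains the nontrivial elements of the root subgroup of $\alpha$, so it consists of them. Hence Lemma 6 applies to $\rho'$.

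Since $\mathcal Y$ is irreducible, its intersection with a chart is connected, and $\Gamma_w(\rho)=\Gamma_w(\rho')$ by Lemma 4. Thus the Proposition holds at $\rho$ if and only if it holds at $\rho'$. Repeating this step, we reach the open cell of $Z_1$, over which the group of types is constant by Lemma 4. So the Proposition holds at all points of $\mathcal Y$ or at none, and Lemma 5 decides.

Now let $q$ not be even. Then all $p_\beta$ are odd. The types of the minors give the whole odd part of $\Gamma_w(\rho)$, by counting, and this agrees with (\ref{types}). It remains to show that the index $r=[\Sigma:\Xi]$ is odd, for then the 2-part of $\Gamma_w(\rho)$ lies in $\Xi\times\Xi^\perp$. By Proposition 4.2,
\[
r\,p_w(\dim W)^2=\delta^{2g}.
\]
So if $r$ is even, then $\delta$ is even and $4\mid r$. Also $r$ divides the order of the image $\bar Q$ of $Q$ in $\Lambda$, since all weights of $\Lg$ lie in $Q$.

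If $q$ has odd order, so does $\bar Q$. Otherwise $\g$ has type $B$, $C$ or $F_4$, and the long roots have odd order in $\Lambda$. In type $B$ they span a sublattice of index 2 in $Q$, so $4\nmid|\bar Q|$. In types $C$ and $F_4$ one has $(P,P)\subset\Z$, so $\delta$ is odd. In each case $r$ is odd.\qed

\section{Irreducible representations of the graph algebra}

\noindent{\it Proof of the Theorem.} By Propositions 2 and 3, $\Lg$ is a finite module over the degree zero part of $\cZ$, which is central and finitely generated. So an irreducible representation is finite-dimensional and lies over a unique orbit of the group $\{t_\mu\}$. Let $\rho$ be a point of this orbit, lying in the cell $w$, and take $\Xi=\Xi_\rho$.

If a homogeneous element of $\cZ$ vanishes at $\rho$, then its square acts by zero. The element is normal, so it acts by zero itself. The evaluation $\cZ\to\E$ is surjective for this choice of $\Xi$. Hence the irreducible representations over $\rho$ are those of $\cA(\rho,\Xi_\rho)$. By (\ref{rad}) they are those of $\cS_w=\End W\otimes\cD$.

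The centre of $\cS_w$ is spanned by the elements of the types $(\mu,\mu)$. By Proposition 5 such a type occurs exactly when $\mu\in C_\rho$. So the centre is the group algebra of $C_\rho$, and the grading automorphisms permute its characters transitively. Therefore $\cS_w$ is a product of $|C_\rho|$ matrix algebras of the same size. Its dimension is $\delta^{2g}|\Xi_\rho|/p_w$, which gives (\ref{dim}).\qed

\noindent{\bf Remark 2.} Over the big cell $w=1$ and $C_\rho=\Xi_\rho\cap\Xi_\rho^\perp$. If $\zeta$ has odd order, then $\Xi_\rho=0$ and $C_\rho$ is the kernel of $1+w$ on $\Lambda$. For $sl_2$ this gives the representation of dimension $p^{3g}$ of \cite{F} when $M_{11}$ is invertible, and $p$ representations of dimension $p^{3g-1}$ otherwise.

\medskip
\noindent{\bf Remark 3.} At even order the cell does not determine the dimension. Take $\g=sl_3$, $d=3$ and $\zeta$ of order $2p$ with $3\nmid p$. Then $\Lambda=P/2pP$, $G=SL_3$ and $\delta=p^8$. Let $\rho$ lie in the cell $s_1$.

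If $\rho$ is irreducible, then $\Xi_\rho=\Lambda_1$ and $C_\rho=\{2\lambda:(1+s_1)\lambda\in pP\}$. There are $p$ representations of dimension $2p^{8g-1}$. If $\rho$ takes values in the Levi subgroup of $\alpha_1$, then $\Xi_\rho=\{0,p\alpha_1\}$ and $C_\rho$ is generated by $\alpha_1$. There are $2p$ representations of dimension $p^{8g-1}$.

For $p=2$ the first of these dimensions equals the generic one, $2^{8g}$. So the Azumaya locus is larger than the preimage of the big cell, in contrast with the odd orders of \cite{GJS}.

\section{Conclusion}

The number and the dimension of the irreducible representations of $\Lg$ are determined by the Bruhat cell of the boundary holonomy and by the group $\Lambda_\rho$. Formula (\ref{rad}) also describes the radical of each fibre. We have treated the surface with one hole and no punctures. The extension to punctured surfaces and to the moduli algebra is not covered by these arguments as they stand, and we have not written explicit matrices for the representations.

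\section*{Appendix}

Choose a fourth root of $\zeta$, so that $\br{\ }{\ }$ extends to $\frac12P$. The natural map $\cU\to U$ sends $\cU^\pm$ onto $u^\pm$. The kernel $I^\pm$ of $\cU^\pm\to u^\pm$ is spanned by the monomials that are not small. Let $\tC$ be the category of finite-dimensional weight modules over $\cU$, with weights in $\frac12P$, on which $I^+$ and $I^-$ vanish. Every $U$-module restricts to an object of $\tC$. The following facts are familiar for small quantum groups. We derive them from the generic case, because we need them at all orders.

\st{Lemma 7.} {\it 1) The category $\tC$ is rigid, is braided by $R_\pm$, and has a twist $\vartheta$.

2) Every element of $\frac12P$ is the lowest weight, with multiplicity one, of an object of $\tC$.

3) Twisting the action by $T_i^{-1}$ and the weights by $s_i$ is a braided autoequivalence $\widetilde T_i$, with tensor structure $\Theta_i^{-1}$. On $U$-modules the operator $T_i$ is a monoidal isomorphism $\widetilde T_iV\to V$.}

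\pf The spaces $I^\pm$ generate Hopf ideals of the two Borel parts of $\cU$, and these ideals lie in the radical of the Hopf pairing. The commutation formula of the double then shows that the quotient $\bar\cU=\cU/(I^+,I^-)$ is a Hopf algebra with triangular decomposition $u^-\otimes\C[P]\otimes u^+$. This gives rigidity, and induction from a Borel part gives 2).

The last two identities in (\ref{R}) involve only Borel parts, so they hold in $\tC$. For the first identity, and for 3), we need
\begin{equation}\label{app}
\Delta(x)\,\Theta=\Theta\,f\Delta^{op}(x)f^{-1},\qquad
\Delta(x)\,\Theta_i=\Theta_i\,(T_i^{-1}\otimes T_i^{-1})\Delta(T_ix).
\end{equation}
Both hold at generic $q$ \cite[4.1.2, 37.3.2]{L}, and it is enough to specialize them for generators of $\cU$. For the $K_\lambda$ this is clear.

For the first identity take $x\in\cU^+$. For the second take $x=\bar E_i$ or $x\in\cU^+\cap T_i^{-1}\cU^+$; these elements generate $\cU^+$. By (\ref{coid}), both sides have their first legs in the integral form of \cite{DP1} and their second legs in the positive part of the divided power form. There are finitely many terms of each weight. So we may specialize, and then project the first leg to $\bar\cU$. The second legs then lie in $u^+$, and we obtain (\ref{app}) in $\bar\cU\otimes\bar\cU$. For negative generators exchange the roles of the two legs.

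Thus $\tC$ is braided. It has a twist, since the square of the antipode is conjugation by a group-like element. This proves 1).

The ideal $(I^+,I^-)$ is generated by the elements $\bar E_\beta^{p_\beta}$ and $\bar F_\beta^{p_\beta}$ for any reduced word. Comparing a word that begins with $i$ with its cyclic shift shows that $T_i$ preserves this ideal. So $\widetilde T_i$ is an autoequivalence. By (\ref{app}), $\Theta_i^{-1}$ is an isomorphism $\widetilde T_i(V\otimes V')\to\widetilde T_iV\otimes\widetilde T_iV'$. Its associativity is the Yang--Baxter equation in rank one.

The same two words give
\[
\Theta=\Theta'\Theta_i=\Theta_i\,(T_i^{-1}\otimes T_i^{-1})(\Theta'),
\]
where $\Theta'$ is the product of the remaining factors. Also $(T_i^{-1}\otimes T_i^{-1})(\Theta_i)=f\,\Theta_i^{21}f^{-1}$. These two formulas say that $\widetilde T_i$ preserves the braiding. The last claim of 3) is the formula for $T_i$ on a tensor product.\qed

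\end{document}
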